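\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}_0}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\leqc}{\leq_c}
\newcommand{\de}{\,\mathrm{d}}

\begin{document}

\title[Ordered Skorokhod Embeddings]{Ordered Skorokhod Embeddings and Kellerer's Theorem on Partially Ordered Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
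No solution of the Skorokhod Embedding Problem respects the convex order, and Kellerer's theorem fails for partially ordered index sets. We prove that on the real line both failures amount to no more than a universal dilation. We embed every centred law $\mu$ into one Brownian motion by a stopping time $\sigma_\mu$ in such a way that $\sigma_\mu\le\sigma_\nu$ whenever $\nu$ dominates the $18$-fold dilation of $\mu$ in convex order. No constant below $2$ has this property. We also give explicit stopping times which increase with $\mu$ and embed a law between $\mu$ and its $2$-fold dilation.

Consequently, Kellerer's theorem holds up to a dilation by $2$ for every real peacock on every partially ordered set. In dimension two and higher it holds for no constant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $B$ is a standard Brownian motion with $B_0=0$, and $\mathcal F$ is its natural filtration with the usual augmentation. We write $\Pc$ for the set of centred probability measures on $\R$. A finite stopping time $\tau$ is called \emph{standard} if $(B_{t\wedge\tau})_{t\ge0}$ is uniformly integrable. It solves the Skorokhod Embedding Problem for $\mu\in\Pc$ if
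\begin{equation}\tag{$\SEP(\mu)$}
\tau \text{ is standard}\quad\text{and}\quad \Law(B_\tau)=\mu .
\end{equation}
If $\sigma\le\tau$ solve $\SEP(\mu)$ and $\SEP(\nu)$, then $\mu\leqc\nu$ in convex order.

It is natural to ask for a converse: can one choose the solutions so that ordered laws receive ordered stopping times? Such a choice would do for the convex order what the quantile transform does for the stochastic order. It would also extend Kellerer's theorem \cite{Ke72} on martingales with given marginals to several time parameters, as asked for by Hirsch, Profeta, Roynette and Yor \cite[Problems 7a--7b]{HPRY11}.

Taken literally, both statements are false, by results of Meilijson \cite{Me82} and Juillet \cite{Ju16}. The positive results that we know of either strengthen the convex order or restrict the index set. This leaves the question of which version holds under the convex order alone. We answer it in terms of dilations.

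\subsection*{Main Result}

\begin{definition}
\begin{itemize}
\item[(i)] For $K>0$, the dilation $D_K\mu$ is the image of $\mu$ under $x\mapsto Kx$.
\item[(ii)] For $a,b>0$ we denote by $\chi_{a,b}:=(b\delta_{-a}+a\delta_b)/(a+b)$ the centred law on $\{-a,b\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
There are solutions $\sigma_\mu$ of $\SEP(\mu)$, $\mu\in\Pc$, such that outside a single null set
\begin{equation}\label{eq:main}
D_{18}\mu\leqc\nu\quad\Longrightarrow\quad\sigma_\mu\le\sigma_\nu
\qquad\text{for all }\mu,\nu\in\Pc .
\end{equation}
\end{theorem}

The construction uses no randomization and no moment beyond the first. All $\sigma_\mu$ are barrier solutions in the same phase space: there is one increasing adapted process $X$ such that $\sigma_\mu$ is the exit time of $B$ from an interval which shrinks as a function of $X_t$.

Following \cite{Me82}, a solution $\tau$ of $\SEP(\nu)$ is called \emph{ultimate} if every $\mu\leqc\nu$ can be embedded before $\tau$. Theorem \ref{thm:main} shows in particular that every $\nu$ has a solution which is ultimate up to a universal dilation.

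\subsection*{Monotone Embeddings}

Theorem \ref{thm:main} keeps the laws exact and weakens the monotonicity. One can instead keep the monotonicity exact and allow an error in the laws. Let $S_t:=\max_{u\le t}B_u$ and $I_t:=-\min_{u\le t}B_u$.

\begin{theorem}\label{thm:two}
For $\mu\in\Pc$ set
\[
\tau_\mu:=\inf\{t>0:\ \chi_{I_t,S_t}\not\leqc\mu\}.
\]
Then $\tau_\mu$ is standard, $\mu\leqc\nu$ implies $\tau_\mu\le\tau_\nu$, and
\begin{equation}\label{eq:two}
\mu\ \leqc\ \Law(B_{\tau_\mu})\ \leqc\ D_2\mu .
\end{equation}
If $\mu$ is a two-point law, then $\tau_\mu$ solves $\SEP(\mu)$.
\end{theorem}

Two-point laws already force the constant $2$.

\begin{proposition}\label{prop:lower}
For every $K<2$ there is $\mu\in\Pc$ with the following property. No standard stopping time $\tau$ with $\Law(B_\tau)\leqc D_K\mu$ dominates a solution of $\SEP(\chi_{a,b})$ for every $\chi_{a,b}\leqc\mu$.
\end{proposition}

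Hence no family of stopping times has all the properties in Theorem \ref{thm:two} with a constant below $2$. Taking $\tau=\sigma_{D_K\mu}$ shows that the best constant in \eqref{eq:main} lies in $[2,18]$. We do not determine its value.

\subsection*{Peacocks on Partially Ordered Sets}

Let $T$ be a partially ordered set. A \emph{peacock} on $T$ is a family $(\mu_i)_{i\in T}$ of integrable laws with $\mu_i\leqc\mu_j$ for $i\le j$. Comparable indices carry the same mean, so we may assume that all $\mu_i$ are centred. A \emph{martingale} on $T$ is an integrable process with $\E[M_j\mid M_k,\,k\le i]=M_i$ for $i\le j$.

\begin{corollary}\label{cor:kellerer}
Let $(\mu_i)_{i\in T}$ be a peacock in $\Pc$ on an arbitrary partially ordered set.
\begin{itemize}
\item[(i)] There is a martingale with $\mu_i\leqc\Law(M_i)\leqc D_2\mu_i$ for all $i\in T$.
\item[(ii)] If $D_{18}\mu_i\leqc\mu_j$ whenever $i<j$, there is a martingale with $\Law(M_i)=\mu_i$ for all $i\in T$.
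\end{itemize}
\end{corollary}

\begin{proof}
Take $M_i:=B_{\tau_{\mu_i}}$ in (i) and $M_i:=B_{\sigma_{\mu_i}}$ in (ii), and apply optional stopping.
\end{proof}

Part (i) applies in particular to every multi-parameter peacock, with a constant that does not depend on the number of parameters.

\begin{remark}\label{rem:signals}
Consider a state $\omega\in\{0,1\}$ with $\P[\omega=1]=p\in(0,1)$. An experiment on $\omega$ is described by the law $\mu$ of the posterior probability minus $p$, and Blackwell's order is then the convex order. Realize $\omega$ as the exit point of $p+B$ from $(0,1)$, and assign to $\mu$ the signal $\mathcal F_\tau$ with $\tau=\tau_{D_{1/2}\mu}$. Since $\tau\le\tau_{\chi_{p,1-p}}$, the posterior is $p+B_\tau$. The signal is therefore at least as informative as $D_{1/2}\mu$ and at most as informative as $\mu$. Any two Blackwell-ordered experiments receive nested signals.
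\end{remark}

\subsection*{Higher Dimensions}

Both parts of Corollary \ref{cor:kellerer} are specific to the line.

\begin{proposition}\label{prop:plane}
For every $K\ge1$ there are a finite partially ordered set $T$ and a peacock $(\mu_i)_{i\in T}$ of centred Gaussian laws on $\R^2$ such that no martingale satisfies $\mu_i\leqc\Law(M_i)\leqc D_K\mu_i$ for all $i$. On the same set there is a Gaussian peacock $(\mu_i')_{i\in T}$ with $D_K\mu'_i\leqc\mu'_j$ for $i<j$ which is not the family of marginals of a martingale.
\end{proposition}

Thus Kellerer's theorem on arbitrary partially ordered sets holds in $\R^d$ up to a constant dilation if and only if $d=1$.

\section{Related Literature}

For totally ordered index sets, martingales with given marginals were constructed by Strassen \cite{St65} and Kellerer \cite{Ke72}; see \cite{HiRo13} for $\R^d$. For partially ordered sets, Juillet \cite{Ju16} gave counterexamples together with a sufficient condition. Another sufficient condition is the mean residual life order, under which the Az\'ema--Yor stopping times \cite{AzYo79} increase \cite{MaYo02}. Bogso \cite{Bo20} used it for two-parameter families.

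Fill and Machida \cite{FiMa01} studied the corresponding problem for the stochastic order. For Blackwell's order, Brooks, Frankel and Kamenica \cite{BFK22} proved that all ordered families of experiments on a finite hierarchy are induced by nested signals exactly when the graph of the hierarchy is a forest. Remark \ref{rem:signals} is an approximate statement for two states that holds on every hierarchy. We are not aware of an earlier formulation of these problems in terms of dilations, or of an earlier bound which is uniform in the index set.

For the Skorokhod Embedding Problem we refer to \cite{Ob04}. Our proofs use several known devices. The interval in Theorem \ref{thm:main} is parametrized by size-biased quantiles, as in the local time embeddings of Vallois \cite{Va83,Va92}. Barriers in various phase spaces are treated in \cite{BCH17}. Br\"uckerhoff and Huesmann \cite{BrHu21} work with a general increasing process and read off the barrier from the potentials of the stopped laws. We do the same with the potential at the origin. The new ingredient is the choice of the process. Stopping rules based on the running minimum and maximum were used by Perkins \cite{Pe86}, and the lower bound in \eqref{eq:two} uses the tangent construction of Chacon and Walsh \cite{ChWa76}. The last step in the proof of Proposition \ref{prop:plane} is the classical bound on the height of a separated dyadic tree in a Hilbert ball (cf.\ \cite{Ja72}).

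\section{Preliminary Results}

\subsection{Potential Theory}

For $\mu\in\Pc$ let $C_\mu(x):=\int(y-x)^+\de\mu(y)$. It is classical that $\mu\leqc\nu$ if and only if $C_\mu\le C_\nu$. Since $C_\mu(x)+x=\int(x-y)^+\de\mu(y)$, it suffices to check this inequality for $x\ge0$, both for $(\mu,\nu)$ and for their reflections at the origin.

The law $\chi_{a,b}$ increases in convex order with $a$ and with $b$. It is embedded by the exit time $H_{a,b}$ of $B$ from $(-a,b)$, and every solution of $\SEP(\chi_{a,b})$ is at least $H_{a,b}$.

\begin{lemma}\label{lem:twopoint}
Let $\mu,\nu\in\Pc$. If $\chi_{a,b}\leqc\mu$ implies $\chi_{a,b}\leqc\nu$ for all $a,b>0$, then $\mu\leqc\nu$.
\end{lemma}

\begin{proof}
Let $Y\sim\mu$ and $x\in\R$. If $\P[Y>x]\in\{0,1\}$, then $C_\mu(x)=(-x)^+\le C_\nu(x)$. Otherwise set $b:=\E[Y\mid Y>x]$ and $-a:=\E[Y\mid Y\le x]$. Then $-a\le x<b$ and $a,b>0$. Jensen's inequality gives $\chi_{a,b}\leqc\mu$, and so $C_\mu(x)=C_{\chi_{a,b}}(x)\le C_\nu(x)$.
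\end{proof}

Let $\ell$ be the local time of $B$ at $0$, normalized so that $B^+-\ell$ is a martingale. For every stopping time $\tau$ and $t\ge0$ we have
\begin{equation}\label{eq:tanaka}
\tfrac12\E|B_{t\wedge\tau}|=\E[B^+_{t\wedge\tau}]=\E[\ell_{t\wedge\tau}].
\end{equation}

\begin{lemma}\label{lem:standard}
A finite stopping time $\tau$ with $\Law(B_\tau)\in\Pc$ is standard if and only if $\E[\ell_\tau]=\E[B_\tau^+]$.
\end{lemma}

\begin{proof}
By \eqref{eq:tanaka}, the equality means that $\E|B_{t\wedge\tau}|\to\E|B_\tau|$. By Scheff\'e's lemma this is equivalent to convergence of the stopped martingale in $L^1$.
\end{proof}

\subsection{Excursions}

Let $\Lambda_s:=\inf\{t:\ell_t>s\}$ and $\mathcal G_s:=\mathcal F_{\Lambda_s}$. Denote by $e_s$ the excursion of $B$ from $0$ at local time $s$, if there is one. By It\^o's theorem \cite[Chapter XII]{ReYo99}, $(e_s)_{s>0}$ is a $\mathcal G$-Poisson point process. In our normalization its characteristic measure $\mathbf n$ satisfies
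\begin{equation}\label{eq:ito}
\mathbf n[e\text{ hits }x]=1/|x|,\qquad x\ne0 .
\end{equation}
We use two standard properties. After a finite $\mathcal G$-stopping time, the process starts afresh, independently of the past. Moreover, the compensation formula $\E\sum_sF_s(e_s)=\E\int_0^\infty\mathbf n[F_s]\de s$ holds for predictable $F\ge0$.

By \eqref{eq:ito}, for every $s>0$,
\begin{equation}\label{eq:exp}
1/I_{\Lambda_s}\text{ and }1/S_{\Lambda_s}\text{ are independent and exponential with rate }s .
\end{equation}
If $E_1,E_2$ are independent standard exponential variables and $C,P>0$, it follows that
\begin{equation}\label{eq:CP}
\int_0^\infty\P\Big[\frac{C}{I_{\Lambda_s}}+\frac{P}{S_{\Lambda_s}}>1\Big]\de s
=\int_0^\infty\P[CE_1+PE_2>s]\de s=C+P .
\end{equation}

\section{Proof of the Main Result}

In Subsection \ref{ssec:stages} we divide the Brownian path into stages which do not depend on the target law. In Subsections \ref{ssec:barrier} and \ref{ssec:embedding} we construct the barrier of $\mu$ and show that it embeds $\mu$. In Subsection \ref{ssec:comparison} we compare the barriers of two laws.

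\subsection{The Level Process}\label{ssec:stages}

Set $\lambda:=3/2$ and $c_n:=(-\lambda)^n$ for $n\in\Z$. Let $\Pi_n$ be the set of all $s$ such that $e_s$ hits $c_n$. It is a Poisson process of rate $\lambda^{-n}$.

\begin{lemma}\label{lem:stages}
There are finite $\mathcal G$-stopping times $(\theta_n)_{n\in\Z}$ such that almost surely
\begin{equation}\label{eq:theta}
\theta_{n+1}=\min\big(\Pi_n\cap(\theta_n,\infty)\big)\quad\text{for all }n,
\end{equation}
$\theta_n\to0$ as $n\to-\infty$, and $\theta_n\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $j\in\Z$ define $(\theta_n^j)_{n\ge j}$ by $\theta_j^j:=0$ and the recursion \eqref{eq:theta}. The right-hand side of \eqref{eq:theta} is nondecreasing in $\theta_n$. Hence $\theta_n^j$ increases to a stopping time $\theta_n$ as $j\to-\infty$, and $\E[\theta_n]=\sum_{i<n}\lambda^i=2\lambda^n$.

For $j<n$ we have $\theta_n^j\in\Pi_{n-1}$. As this set is locally finite, $\theta_n^j=\theta_n$ for all sufficiently negative $j$. Thus \eqref{eq:theta} passes to the limit. The limit as $n\to-\infty$ follows from the formula for $\E[\theta_n]$. The limit as $n\to\infty$ follows because $B$ is locally bounded.
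\end{proof}

The intervals $(\theta_n,\theta_{n+1}]$ partition $(0,\infty)$. We call the $n$-th of them \emph{stage} $n$. For $t>0$ we have $\ell_t>0$, and we set
\[
X_t:=n+1-\exp(\theta_n-\ell_t)\qquad\text{if }\ell_t\in(\theta_n,\theta_{n+1}].
\]
This process is nondecreasing and left-continuous. It is adapted, since $\{\theta_n<s<\ell_t\}=\{\theta_n<s\}\cap\{\Lambda_s<t\}\in\mathcal F_t$ for all $s$.

The stages are chosen for two properties. A single excursion completes at most one stage. On the other hand, a path can reach stage $n$ only after it has travelled a distance of order $\lambda^n$ on both sides of the origin.

\subsection{Construction of the Barrier}\label{ssec:barrier}

We set $\sigma_{\delta_0}:=0$. Fix $\mu\in\Pc\setminus\{\delta_0\}$ and let $g:=C_\mu(0)>0$. For $\gamma>0$ define, with $\sup\emptyset:=0$,
\[
\alpha(\gamma):=\sup\Big\{a>0:\int_{(-\infty,-a]}|x|\de\mu>\gamma\Big\},\qquad
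\beta(\gamma):=\sup\Big\{b>0:\int_{[b,\infty)}x\de\mu>\gamma\Big\}.
\]
The open interval $J(\gamma):=(-\alpha(\gamma),\beta(\gamma))$ is bounded and shrinks as $\gamma$ grows. It contains $0$ for $\gamma<g$ and is empty for $\gamma\ge g$.

The maps $-\alpha$ and $\beta$ send Lebesgue measure on $(0,g)$ to the restrictions of $|x|\de\mu(x)$ to the two open half-lines. Hence, for bounded Borel $f$,
\begin{equation}\label{eq:quantile}
\int_{\R\setminus\{0\}}f\de\mu=\int_0^g\Big(\frac{f(-\alpha)}{\alpha}+\frac{f(\beta)}{\beta}\Big)\de\gamma .
\end{equation}
On $(0,g)$ we define
\[
r:=\frac1\alpha+\frac1\beta,\qquad
q_n:=\begin{cases}1/\alpha+1/(\beta\wedge\lambda^n)&n\text{ even},\\
1/(\alpha\wedge\lambda^n)+1/\beta&n\text{ odd}.\end{cases}
\]
By \eqref{eq:ito}, $r(\gamma)$ is the rate of excursions which leave $J(\gamma)$, and $q_n(\gamma)$ is the rate of those which leave $J(\gamma)$ or hit $c_n$. Both functions are nondecreasing and integrable, and $q_n\ge r\vee\lambda^{-n}$. By \eqref{eq:quantile}, the function
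\[
m(\gamma):=1-\int_0^\gamma r=\mu(\{0\})+\int_\gamma^g r
\]
is positive on $[0,g)$.

\begin{lemma}\label{lem:gamma}
There are $N\in\Z$ and a nondecreasing sequence $(\gamma_n)_{n\in\Z}$ in $(0,g]$ such that:
\begin{itemize}
\item[(i)] $\gamma_n\le2\lambda^n$ for all $n$;
\item[(ii)] $\gamma_n<g$ for $n\le N$, and $\gamma_n=g$ for $n>N$;
\item[(iii)] $\int_{\gamma_n}^{\gamma_{n+1}}q_n\le m(\gamma_n)$ for all $n$, with equality if $n<N$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\gamma\in[0,g]$ let $F_n(\gamma)$ be the largest $\gamma'\in[\gamma,g]$ with $\int_\gamma^{\gamma'}q_n\le m(\gamma)$. The map $F_n$ is continuous, because $m$ is continuous and the primitive of $q_n$ is continuous and strictly increasing. Moreover $F_n(\gamma)\le\gamma+\lambda^n$, and $F_n(\gamma)>\gamma$ if $\gamma<g$.

Start the recursion $\gamma_{n+1}=F_n(\gamma_n)$ with the value $0$ at the index $j$, and let $j\to-\infty$ along a diagonal subsequence. The limit solves the recursion on $\Z$, is strictly positive, and satisfies (i). In particular $\gamma_n<g$ for sufficiently negative $n$.

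If $n\ge0$ and $\lambda^n\ge\alpha(\gamma_0)\vee\beta(\gamma_0)$, then $q_n=r$ on $[\gamma_n,g)$. Hence $\int_{\gamma_n}^gq_n\le m(\gamma_n)$ and $\gamma_{n+1}=g$. This proves (ii), and (iii) follows from the definition of $F_n$.
\end{proof}

We fix such a sequence. For $n\le N$ and $\gamma\in[\gamma_n,\gamma_{n+1})$ set
\[
w_n(\gamma):=m(\gamma_n)-\int_{\gamma_n}^\gamma q_n>0,
\qquad t_n:=\int_{\gamma_n}^{\gamma_{n+1}}\frac1{w_n}\in(0,\infty].
\]
If $n<N$, then $q_n$ is bounded on $[\gamma_n,\gamma_{n+1}]$ and $w_n$ vanishes at the right endpoint, so $t_n=\infty$.

Let $\varphi_n:[0,t_n)\to[\gamma_n,\gamma_{n+1})$ be the inverse of $\gamma\mapsto\int_{\gamma_n}^\gamma1/w_n$. Since $w_n'=-q_n$ almost everywhere, for $u<t_n$ we have
\begin{equation}\label{eq:phi}
\varphi_n'(u)=w_n(\varphi_n(u))=m(\gamma_n)\exp\Big(-\int_0^uq_n(\varphi_n(v))\de v\Big).
\end{equation}
Put $\varphi_N:=g$ on $[t_N,\infty)$, and $\varphi_n:=g$ for $n>N$. Finally, define
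\[
\Gamma_s:=\varphi_n(s-\theta_n)\quad\text{for }s\in(\theta_n,\theta_{n+1}],
\qquad
\sigma_\mu:=\inf\{t>0:B_t\notin J(\Gamma_{\ell_t})\}.
\]
During stage $n$ we have $\gamma_n\le\Gamma\le\gamma_{n+1}$. The variable $\Gamma_{\ell_t}$ is a deterministic nondecreasing function of $X_t$. Hence $\sigma_\mu$ is the debut of a progressive set, and thus a stopping time. It is finite because $\sigma_\mu\le\Lambda_{\theta_{N+1}}$.

\subsection{The Embedding Property}\label{ssec:embedding}

\begin{proposition}\label{prop:embeds}
The stopping time $\sigma:=\sigma_\mu$ solves $\SEP(\mu)$.
\end{proposition}

\begin{proof}
For $n\le N$ let $A_n\in\mathcal G_{\theta_n}$ be the event that $e_s$ stays in $J(\Gamma_s)$ for all $s\le\theta_n$. All these intervals contain the neighbourhood $J(\gamma_N)$ of $0$. Since $\theta_n\to0$, we obtain $\P[A_n]\to1$ as $n\to-\infty$.

\emph{Step 1: a single stage.} Let $U_n$ be the first $u\in(0,t_n)$ such that $e_{\theta_n+u}$ leaves $J(\varphi_n(u))$ or hits $c_n$, and let $U_n:=t_n$ if there is none. Such excursions occur at the locally bounded rate $q_n(\varphi_n(u))$, independently of $\mathcal G_{\theta_n}$. By \eqref{eq:phi},
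\begin{equation}\label{eq:survival}
\P[U_n>u\mid\mathcal G_{\theta_n}]=\varphi_n'(u)/m(\gamma_n),\qquad u<t_n .
\end{equation}
Let $A_n'\subset A_n$ be the event on which $U_n<t_n$ and $e_{\theta_n+U_n}$ leaves $J(\varphi_n(U_n))$. On $A'_n$ the time $\sigma$ falls in this excursion, and $B_\sigma$ is the endpoint which it hits. The two endpoints are hit at the rates $1/\alpha(\varphi_n(u))$ and $1/\beta(\varphi_n(u))$. By \eqref{eq:survival} and the substitution $\gamma=\varphi_n(u)$, for bounded Borel $f$ we get
\begin{equation}\label{eq:stage}
\E[f(B_\sigma);A_n']=\frac{\P[A_n]}{m(\gamma_n)}\int_{\gamma_n}^{\gamma_{n+1}}\Big(\frac{f(-\alpha)}{\alpha}+\frac{f(\beta)}{\beta}\Big)\de\gamma .
\end{equation}

\emph{Step 2: the law of $B_\sigma$.} For $n<N$ we have $t_n=\infty$, and hence $A_{n+1}=A_n\setminus A_n'$. Taking $f=1$ in \eqref{eq:stage} gives
\[
\P[A_{n+1}]/m(\gamma_{n+1})=\P[A_n]/m(\gamma_n).
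\]
This ratio tends to $1$ as $n\to-\infty$. Therefore $\P[A_n]=m(\gamma_n)$ for all $n\le N$.

Up to a null set, the events $A_n'$, $n\le N$, and $A_N\setminus A_N'$ partition the probability space. On $A_N\setminus A_N'$ the path is stopped at the local time $\theta_N+U_N$ because the interval becomes empty, and so $B_\sigma=0$. Summing \eqref{eq:stage} over $n\le N$ and using \eqref{eq:quantile}, we see that $\Law(B_\sigma)$ and $\mu$ agree on $\R\setminus\{0\}$. Hence they are equal.

\emph{Step 3: uniform integrability.} We have $\ell_\sigma=\sum_{n\le N}\mathbf 1_{A_n}U_n$. By \eqref{eq:survival} and Step 2,
\[
\E[\ell_\sigma]=\sum_{n\le N}(\gamma_{n+1}-\gamma_n)=g=\E[B_\sigma^+].
\]
Lemma \ref{lem:standard} shows that $\sigma$ is standard.
\end{proof}

\subsection{Comparison of Two Barriers}\label{ssec:comparison}

We now mark the dependence on the law by a superscript. The remaining arguments are pathwise. They apply to every path for which Lemma \ref{lem:stages} holds and $\ell_t>0$ for all $t>0$.

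The next lemma says that, as long as the path is not stopped, the stage determines $\Gamma^\mu$ up to a factor independent of $\mu$.

\begin{lemma}\label{lem:level}
Let $\mu\ne\delta_0$, $t>0$ and $\ell_t\in(\theta_n,\theta_{n+1}]$. Then $\Gamma^\mu_{\ell_t}\le3\lambda^n$. If $t<\sigma_\mu$, then also $\Gamma^\mu_{\ell_t}\ge\frac8{45}\lambda^n$.
\end{lemma}

\begin{proof}
The upper bound follows from $\gamma_{n+1}\le2\lambda^{n+1}=3\lambda^n$.

Let $t<\sigma_\mu$. Then $J(\Gamma_{\ell_t})$ is not empty, so $n\le N$. The excursions $e_{\theta_{n-1}}$ and $e_{\theta_n}$ were completed before $t$ without being stopped. They hit $c_{n-2}$ and $c_{n-1}$, and $\Gamma\ge\gamma_{n-2}$ at both local times. Therefore
\[
c_{n-2},\,c_{n-1}\in J(\gamma)\qquad\text{for all }\gamma\le\gamma_{n-2}.
\]
The point $c_{n-3}$ lies between $0$ and $c_{n-1}$, and $c_{n-2}$ has the opposite sign. Thus
\[
r\le q_{n-3}\le\lambda^{3-n}+\lambda^{2-n}=\tfrac{45}8\lambda^{-n}\qquad\text{on }(0,\gamma_{n-2}].
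\]
Since $n-3<N$, Lemma \ref{lem:gamma}(iii) and the definition of $m$ give
\[
1=\int_0^{\gamma_{n-3}}r+\int_{\gamma_{n-3}}^{\gamma_{n-2}}q_{n-3}\le\tfrac{45}8\lambda^{-n}\gamma_{n-2}.
\]
As $\Gamma_{\ell_t}\ge\gamma_{n-2}$, the lower bound follows.
\end{proof}

\begin{lemma}\label{lem:intervals}
If $\mu\ne\delta_0$ and $D_{18}\mu\leqc\nu$, then $J^\mu(\gamma)\subset J^\nu(17\gamma)$ for all $\gamma>0$.
\end{lemma}

\begin{proof}
For $b>0$ we have
\[
\int_{[b,\infty)}x\de\nu\ \ge\ C_\nu(b)\ \ge\ \int(18x-b)^+\de\mu\ \ge\ 17\int_{[b,\infty)}x\de\mu .
\]
Hence $\beta^\nu(17\gamma)\ge\beta^\mu(\gamma)$. By reflection, $\alpha^\nu(17\gamma)\ge\alpha^\mu(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:embeds}, only \eqref{eq:main} remains to be shown. Let $D_{18}\mu\leqc\nu$. We may assume that $\mu\ne\delta_0$, and then $\nu\ne\delta_0$. For $0<t<\sigma_\mu$, Lemma \ref{lem:level} gives
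\[
\Gamma^\nu_{\ell_t}\le\tfrac{135}8\,\Gamma^\mu_{\ell_t}\le17\,\Gamma^\mu_{\ell_t}.
\]
With Lemma \ref{lem:intervals} we conclude that
\[
B_t\in J^\mu(\Gamma^\mu_{\ell_t})\subset J^\nu(17\,\Gamma^\mu_{\ell_t})\subset J^\nu(\Gamma^\nu_{\ell_t}).
\]
Hence $\sigma_\nu\ge\sigma_\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:two} and Proposition \ref{prop:lower}}

\subsection{A Single Constraint}

We first treat the stopping time that results from bounding $C_\mu$ at one point only.

\begin{lemma}\label{lem:rho}
Let $x\ge0$, $C>0$ and $P:=C+x$. The stopping time
\[
\rho:=\inf\{t>0:\ C/I_t+P/S_t<1\}
\]
is finite, and $\E[(B_{t\wedge\rho}-2x)^+]\le2C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The process $C/I_t+P/S_t$ decreases continuously from $\infty$ to $0$, so $0<\rho<\infty$. By \eqref{eq:CP} we have $\E[\ell_\rho]=C+P$.

We compute the law of $B_\rho$ on $(0,\infty)$. Fix a local time $s$, and let $u$ and $v$ be the values of $1/I$ and $1/S$ produced by the excursions before $s$. The time $\rho$ falls in a positive excursion $e_s$ exactly when
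\[
u<1/C,\qquad v\ge1/b,\qquad e_s\text{ exceeds }b,\qquad\text{where }b:=P/(1-Cu).
\]
In this case $B_\rho=b$. For Borel $f\ge0$, the compensation formula, \eqref{eq:ito} and \eqref{eq:exp} yield
\[
\E[f(B_\rho);B_\rho>0]=\int_0^{1/C}\!\!\int_0^\infty se^{-su}e^{-s/b}\,\frac{f(b)}b\de s\de u
=\int_0^{1/C}\frac{f(b)}{b\,(u+1/b)^2}\de u .
\]
We have $u+1/b=(b-x)/(Cb)$ and $\mathrm du=P/(Cb^2)\de b$. Therefore
\[
\E[f(B_\rho);B_\rho>0]=CP\int_P^\infty\frac{f(b)}{b\,(b-x)^2}\de b .
\]
In particular $\E[B_\rho^+]=P$. Since $b(b-2x)\le(b-x)^2$, we also obtain
\[
\E[(B_\rho-2x)^+]\le CP\int_P^\infty b^{-2}\de b=C .
\]

By \eqref{eq:tanaka},
\[
\E[(B_{t\wedge\rho}-2x)^+]=\E[\ell_{t\wedge\rho}]-\E[B^+_{t\wedge\rho}\wedge2x].
\]
The left-hand side is nondecreasing in $t$. As $t\to\infty$, the right-hand side tends to
\[
C+P-\E[B_\rho^+\wedge2x]=C+\E[(B_\rho-2x)^+]\le2C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

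The set $\{(a,b):\chi_{a,b}\leqc\mu\}$ is closed in $(0,\infty)^2$ and increases with $\mu$. Hence $\tau_\mu$ is a stopping time and increases with $\mu$. For $\mu=\chi_{a,b}$ this set is $(0,a]\times(0,b]$, so $\tau_\mu=H_{a,b}$ almost surely.

Let $x\ge0$, $C>C_\mu(x)$ and $P:=C+x$. If $\chi_{a,b}\leqc\mu$, then $a(b-x)/(a+b)\le C$, which rearranges to $C/a+P/b\ge1$. Thus $\tau_\mu\le\rho$ with $\rho$ as in Lemma \ref{lem:rho}, and in particular $\tau_\mu$ is finite. We apply optional stopping to the submartingale $(B-2x)^+$ at the times $t\wedge\tau_\mu\le t\wedge\rho$, and let $C$ decrease to $C_\mu(x)$. This gives
\begin{equation}\label{eq:upper}
\sup_{t\ge0}\E[(B_{t\wedge\tau_\mu}-2x)^+]\le2C_\mu(x)=C_{D_2\mu}(2x),\qquad x\ge0 .
\end{equation}
The same bound holds for $-B$ and the reflection of $\mu$. The right-hand sides tend to $0$ as $x\to\infty$, so $\tau_\mu$ is standard. Letting $t\to\infty$ in both bounds gives $\Law(B_{\tau_\mu})\leqc D_2\mu$.

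For the lower bound, let $\chi_{a,b}\leqc\mu$. For $0<t\le H_{a,b}$ we have $\chi_{I_t,S_t}\leqc\chi_{a,b}\leqc\mu$, and therefore $H_{a,b}\le\tau_\mu$. Since $\tau_\mu$ is standard, it follows that $\chi_{a,b}\leqc\Law(B_{\tau_\mu})$. Lemma \ref{lem:twopoint} yields $\mu\leqc\Law(B_{\tau_\mu})$. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

For $k\ge2$ let $\mu_k:=\frac1k(\delta_{-k}+\delta_k)+(1-\frac2k)\delta_0$. Let $R_k$ be the set of rational pairs $(a,b)\in(0,k]^2$ with $1/a+1/b\ge1$.

The function $C_{\mu_k}$ is piecewise affine, with the values $k,1,0$ at its nodes $-k,0,k$. For $(a,b)\in R_k$, the convex function $C_{\chi_{a,b}}$ agrees with $C_{\mu_k}$ outside $(-k,k)$ and has the value $ab/(a+b)\le1$ at $0$. Hence $\chi_{a,b}\leqc\mu_k$.

Set $L_k:=\sup\{\ell_{H_{a,b}}:(a,b)\in R_k\}$. Suppose that $1/I_{\Lambda_s}+1/S_{\Lambda_s}>1$. Then for large $k$ some $(a,b)\in R_k$ satisfies $a>I_{\Lambda_s}$ and $b>S_{\Lambda_s}$, and so $L_k\ge s$. Monotone convergence and \eqref{eq:CP} give $\lim_k\E[L_k]\ge2$.

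Choose $k$ with $\E[L_k]>K$ and put $\mu:=\mu_k$. A stopping time $\tau$ as in the statement would satisfy $\tau\ge H_{a,b}$ for all $(a,b)\in R_k$ almost surely. By Lemma \ref{lem:standard} we would obtain
\[
K<\E[L_k]\le\E[\ell_\tau]=\E[B_\tau^+]\le C_{D_K\mu}(0)=K,
\]
which is a contradiction. \qed

\section{Proof of Proposition \ref{prop:plane}}

Fix an integer $n>8K^2$ and let $G:=\{j2^{-n}:0\le j<2^n\}$. Let $\mathcal Q$ be the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-k}$, $0\le k<n$. On $T:=G\cup\mathcal Q$ we declare $u<Q$ if $u\in G$, $Q\in\mathcal Q$ and $u\in Q$. There are no other strict relations.

Write $v_u:=(1,u)^\top$ and $e:=(0,1)^\top$, and let $z_Q$ be the midpoint of $Q$. Let $\mu_u$ and $\mu_Q$ be the centred Gaussian laws with covariance matrices
\[
\Sigma_u:=v_uv_u^\top,\qquad\Sigma_Q:=2v_{z_Q}v_{z_Q}^\top+\tfrac12|Q|^2ee^\top .
\]
If $u\in Q$, then $v_u=v_{z_Q}+(u-z_Q)e$ with $|u-z_Q|\le|Q|/2$. Hence $\Sigma_Q-\Sigma_u$ is positive semidefinite, and $(\mu_i)_{i\in T}$ is a peacock.

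Suppose that $M_i=(Y_i,Z_i)$ is a martingale with $\mu_i\leqc\Law(M_i)\leqc D_K\mu_i$ for all $i$. We write $\|\cdot\|$ for the norm of $L^2(\P)$. Testing with squares of linear forms gives
\[
\|Y_u\|\ge1,\qquad Z_u=uY_u,\qquad\|Z_Q-z_QY_Q\|^2\le K^2|Q|^2/2 .
\]
Set $\xi_u:=Y_u/\|Y_u\|^2$, so that $\|\xi_u\|\le1$. For $u\in Q$ the martingale property yields
\[
\E[\xi_u(Z_Q-z_QY_Q)]=\E[\xi_u(Z_u-z_QY_u)]=u-z_Q .
\]

For a dyadic interval $Q$ of length at least $2^{-n}$, let $\xi_Q$ be the average of $\xi_u$ over $u\in G\cap Q$. If $Q\in\mathcal Q$ has the left half $Q_-$ and the right half $Q_+$, then
\[
\E[(\xi_{Q_+}-\xi_{Q_-})(Z_Q-z_QY_Q)]=|Q|/2 .
\]
By the Cauchy--Schwarz inequality, $\|\xi_{Q_+}-\xi_{Q_-}\|^2\ge1/(2K^2)$. The parallelogram identity now gives
\[
\tfrac12\big(\|\xi_{Q_+}\|^2+\|\xi_{Q_-}\|^2\big)=\|\xi_Q\|^2+\tfrac14\|\xi_{Q_+}-\xi_{Q_-}\|^2\ge\|\xi_Q\|^2+\frac1{8K^2}.
\]
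We average over the intervals of each length and sum over the $n$ lengths. This gives
\[
1\ge2^{-n}\sum_{u\in G}\|\xi_u\|^2\ge\frac n{8K^2}>1,
\]
which is a contradiction.

For the second claim take $\mu_u':=\mu_u$ and $\mu_Q':=D_K\mu_Q$. Then $D_K\mu'_u\leqc\mu'_Q$ for $u<Q$. Moreover $\mu_i\leqc\mu_i'\leqc D_K\mu_i$ for all $i$, so by the first claim no martingale has the marginals $(\mu'_i)_{i\in T}$. \qed

\end{document}
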